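# Myopic profit sharing beyond one half

Claude

*Autonomous unpublished manuscript*

**Abstract.** Augustine et al. showed that myopic players in submodular profit-sharing games reach a (1−ε)/2 fraction of the optimal profit in ⌈(n/2) ln(1/ε)⌉ steps. We show that phasing in their Fair Value rule gives (1−ε)(1−1/e) after at most n+1/ε additional steps. For fixed small ε and large n, this is about half the number of swaps used by the recent Poisson process for submodular maximization, and our process is deterministic. We also treat adversarial move orders and payoffs that do not vary with time. Finally, we answer their open question on Labor Union games: every path to a Nash equilibrium can be exponentially long.

## 1. Setting and previous results

Each of n ≥ 2 players joins one of m ≥ 2 parties. Party j has a monotone submodular profit function v_j with v_j(∅)=0. A state S=(Q_1,…,Q_m) has total profit tp(S)=Σ_j v_j(Q_j), whose maximum is OPT. A sharing rule is *feasible* if no party pays out more than its profit.

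Augustine et al. [1] study three feasible rules for paying a player i∈Q_j:

- *Fair Value* pays v_j(Q_j)−v_j(Q_j−i).
- *Labor Union* pays her marginal contribution to the current members who joined before her.
- *Shapley* pays her Shapley value in Q_j.

A move is *α-improving* if it multiplies the mover's payoff by more than 1+α. In a step of the *basic α-Nash dynamic*, among the players with such a move, one with the largest absolute gain plays a best response. If there is none, the step is idle. The case α=0 is the *basic Nash dynamic*.

**The theorem we improve** ([1], Theorems 1 and 2 and their corollaries). In Fair Value and Labor Union games, the basic α-Nash dynamic reaches profit (1−ε)OPT/(2+α) from any state within ⌈n ln(1/ε)/(2+α)⌉ steps.

No convergence rate is given there for Shapley games. For Labor Union games with payoffs in [1,W], an α-Nash equilibrium is reached in O((n/α) log W) steps. The authors ask whether some dynamic reaches an exact equilibrium in poly(n, log W) steps.

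**Designed utilities.** Suitable utilities give equilibria of efficiency 1−1/e in covering games [2] and in resource allocation games with concave welfare [3]. For the latter games, Konda et al. [4] show that no fixed utility design of the form they study guarantees more than 1/2 after any fixed number of best-response rounds.

**Algorithms.** The strongest comparable results concern submodular maximization.

- Filmus and Ward [5] give a potential whose local optima have ratio 1−1/e. It can be Θ(log n) times the profit, so the usual potential argument gives O((n/ε) log n) steps.
- The Poisson process of Ganz Rozenman, Kulik, Schwartz and Singh [6] has expected ratio (1−ε)(1−1/e) and makes n ln(1/ε) swaps in expectation.
- A randomized streaming algorithm [7, Theorem 1.2] has expected ratio 1−1/e−ε after 1000/ε adversarially ordered passes.
- For m parties, a centralized algorithm attains 1−(1−1/m)^m [8]. Any larger constant requires exponentially many value queries [9].

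The first three results hold for all matroids. We compare with them only in the present setting.

## 2. New results

Passing 1/2 requires changing the payoffs. Take two players, v_1(Q)=min(|Q|,1) and v_2(Q)=|Q∩{1}|. Then ({1},{2}) is a Fair Value and Labor Union equilibrium with profit OPT/2.

**Weighted Fair Value.** Each player k has a weight p_k∈[0,1]. Player i∈Q_j is paid

$$p_i\,\mathbb E\,[\,v_j(X+i)-v_j(X)\,],$$

where X contains each other member k of Q_j independently with probability p_k. This rule is feasible (Section 3). When all weights are 1 it is Fair Value, under which every improving move raises tp. So the guarantees of Theorems 1 and 2 persist under all subsequent Fair Value play.

In an *opening round at level p*, all weights start at 0 and the players take one turn each, in any order. At her turn, a player's weight becomes p and she picks a best response.

**Theorem 1 (main theorem).** Let 0<ε<1, α≥0 and κ=1/(1+α). Give all players a common weight that rises to 1 on a suitable schedule, depending only on n and ε. From any initial state, the basic α-Nash dynamic reaches

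$$\mathrm{tp}\ \ge\ (1-e^{-\kappa(1-\varepsilon)})\,\mathrm{OPT}\ \ge\ (1-\varepsilon)(1-e^{-\kappa})\,\mathrm{OPT}$$

within either of the following:

- **(a)** ⌈n ln(2/ε)⌉+⌊1/ε⌋ steps;
- **(b)** one opening round and ⌈(n/2) ln(1/ε)⌉+⌊1/ε⌋ steps.

The term ⌊1/ε⌋ can be dropped if n≥1/ε. For every n:

- **(c)** with a random schedule, the guarantee holds in expectation after one opening round and an expected (n/2) ln(1/ε) steps.

Since 1−e^{−κ}>κ/(1+κ)=1/(2+α), this improves the ratio in [1] for every α. For α=0, part (a) gives 0.55·OPT within 2.31n+6 steps. Compared with [6], parts (b) and (c) halve the coefficient of n ln(1/ε), and parts (a) and (b) use no randomness.

The next theorem removes the assumption that the player with the largest gain moves. A *round* is any finite sequence of turns that includes every player. An adversary may choose it adaptively.

**Theorem 2 (arbitrary order).** Let K≥1 and start from any state.

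- **(a)** Use Weighted Fair Value with initial weights 0. A player's weight becomes t/K at her first turn in round t. At each turn she moves to a best response if it is (1/K)-improving. After K rounds, tp ≥ (1−1/e−1/(K+1))OPT. A variant reaches (13/25)OPT in two rounds.
- **(b)** Suppose each player has one turn per round and payments may depend on a party's former members. There is a feasible rule under which K+1 rounds of best responses give tp ≥ (1−(1−1/m)^m−1/K)OPT.

Part (a) also covers the games of [4], so time-varying utilities break their barrier in two rounds. It matches the O(1/ε) order of [7] with a deterministic best-response process and leading constant 1. Part (b) has a better ratio for each fixed m, and by [9] no polynomial-query process has a better limiting ratio.

For fixed payoffs, pay player i∈Q_j the amount

$$\int_0^1\omega(p)\,\mathbb E\,[\,v_j(X_p+i)-v_j(X_p)\,]\,dp,$$

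where X_p contains each other member independently with probability p. The choice ω=1 is the Shapley rule, by Owen's formula [10]. The choice ω(p)=e^{p−1} gives the scaled marginals of the Filmus–Ward potential. It is feasible because ω≤1.

**Theorem 3 (fixed payoffs).** Along the basic Nash dynamic from any state, at most n+3n/ε states have

- tp < (1−1/e−ε)OPT, if ω(p)=e^{p−1};
- tp < (1−ε)OPT/2, in the Shapley game.

The constants here come from [5] and [1]. The new part is the step bound, which has no factor log n.

**Theorem 4 (the open question of [1]).** For every even n≥4 there is a Labor Union game with two identical parties, integer marginal values in [1,W] with W=48n²2^{n/2}, and an initial state with the following property. There is exactly one maximal sequence of improving moves, and it has length 2^{n/2}−2. Each of its moves is (1/W)-improving.

Hence no improving dynamic converges in poly(n, log W) steps. With α=1/W, the length is Ω(1/(α log²(1/α))), while the upper bound of [1] is O(log²(1/α)/α) on these instances. The exponent of 1/α in that bound is therefore optimal.

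**Credit and scope.** Raising a sampling probability during local search goes back to Oveis Gharan and Vondrák [11], and related ideas drive [6,7]. Theorem 1 builds on the step rate n/p of [6]. The charging argument in Theorem 2(a) is in the spirit of streaming local search [12]. Theorem 2(b) implements the algorithm of [8] as a game, with sequential updates as in [13].

We count moves, not oracle queries. As in the Shapley games of [1], payoffs are exact expectations.

## 3. Preliminaries

Identify a state with its set of (player, strategy) pairs (i,s_i). For any set A of such pairs, put f(A)=Σ_j v_j({i:(i,j)∈A}). The proofs of Theorems 1, 2(a) and 3 use only that f is monotone and submodular with f(∅)=0. They therefore apply to any such f, including the welfare functions of [4].

Let F(x)=E f(X), where X contains each pair e independently with probability x_e. Then F is multilinear, and ∂_eF is nonnegative, nonincreasing in x, and independent of x_e. For all vectors x and y,

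$$F(y)\le F(x)+\sum_e y_e(1-x_e)\,\partial_eF(x).\tag{1}$$

To see this, sample X and Y independently and take expectations in f(Y) ≤ f(X)+Σ_{e∈Y}(f(X+e)−f(X)). For an optimal state (o_i), it follows that

$$\mathrm{OPT}\le F(x)+\sum_i(1-x_{i,o_i})\,\partial_{i,o_i}F(x).\tag{2}$$

Given a state and weights, the *current vector* x has entry p_i at (i,s_i) and zeros elsewhere. We use the following notation.

- V=F(x), and G=OPT−V is the *gap*.
- x^{−i} is x with player i's entries set to zero.
- μ_i(s)=∂_{i,s}F(x^{−i}).
- d_i=μ_i(s_i) and w_i=max_s μ_i(s).

Under Weighted Fair Value, strategy s pays player i exactly p_iμ_i(s). Moreover,

$$V=F(x^{-i})+p_id_i,\tag{3}$$

$$\partial_{i,s}F(y)\le\mu_i(s)\le w_i\quad\text{whenever }y\ge x^{-i}.\tag{4}$$

By (3), a move raises V by exactly the mover's gain. When all weights are 1, V=tp.

For feasibility, sample X⊆Q_j according to the weights. Party j pays E Σ_{i∈X}(v_j(X)−v_j(X−i)) ≤ E v_j(X) ≤ v_j(Q_j).

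**Lemma 5.** After an opening round at level p, G ≤ OPT/(1+p).

*Proof.* Evaluate w_i at player i's turn. By (3), the final value is V=pΣ_i w_i. The current vector only grows during the round, so (2) and (4) give OPT ≤ V+Σ_i w_i = V+V/p. ∎

## 4. Proof of Theorem 1

Suppose the common weight is q. If κw_i>d_i, then player i has an α-improving move with gain q(w_i−d_i) ≥ q(κw_i−d_i). So one step of the dynamic raises V by at least

$$\frac qn\,\max\Big\{0,\ \sum_i(\kappa w_i-d_i)\Big\}.\tag{5}$$

For a fixed state, the derivative of V with respect to the common weight is Σ_i d_i. This derivative is nonincreasing in the weight.

**One step.** Raise the weight from q−δ to q, where δ≤q/n, and then perform a step. Evaluate d_i and w_i after the raise and before the move.

The raise adds at least δΣ_i d_i to V. By (5), the move adds at least δΣ_i(κw_i−d_i). The total increase is therefore at least κδΣ_i w_i.

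By (2) and (4), Σ_i w_i is at least the gap before the move, which is at least the gap after it. Thus G_old−G_new ≥ κδG_new, and

$$G_{\rm new}\le\frac{G_{\rm old}}{1+\kappa\delta}\le G_{\rm old}\,e^{-\kappa(\delta-\delta^2/2)}.\tag{6}$$

The last inequality uses ln(1+z) ≥ z−z²/2 and κ≤1.

**The schedule.** For T steps, define the weights backwards by

$$q_T=1,\qquad \delta_t=\min\{q_t/n,\ \varepsilon\},\qquad q_{t-1}=q_t-\delta_t .$$

Step t is played at weight q_t. We have Σδ_t=1−q_0 and Σδ_t²≤ε, so (6) gives

$$G_T\le G_0\,e^{-\kappa(1-q_0-\varepsilon/2)}.\tag{7}$$

Let T′ be the number of indices with δ_t<q_t/n. Each has δ_t=ε, so T′≤⌊1/ε⌋. Also T′=0 if n≥1/ε. Every other index has q_{t−1}=(1−1/n)q_t. Hence q_0 ≤ e^{−(T−T′)/n}.

**(a)** The stated T gives q_0≤ε/2. Since G_0≤OPT, (7) yields G_T ≤ e^{−κ(1−ε)}OPT.

**(b)** The stated T gives q_0≤√ε. Run the opening round at level q_0. By Lemma 5,

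$$G_0\le \frac{\mathrm{OPT}}{1+\kappa q_0}\le e^{-\kappa(q_0-\varepsilon/2)}\,\mathrm{OPT}.\tag{8}$$

Combining (7) and (8) again gives G_T ≤ e^{−κ(1−ε)}OPT.

**(c)** Open at level q_0=√ε and raise q continuously to 1. Perform steps, with a fixed tie-breaking rule, at the points of a Poisson process of intensity n/q. The expected number of steps is (n/2) ln(1/ε).

The state is a finite Markov jump process with bounded rates, so E G is absolutely continuous in q. By (5), almost everywhere

$$\frac{d}{dq}\mathbb E G\le-\mathbb E\Big[\sum_i d_i+\sum_i(\kappa w_i-d_i)\Big]\le-\kappa\,\mathbb E G.$$

With (8), the final expected gap is at most e^{−κ(1−ε/2)}OPT.

In each case the final weights are 1, so V=tp. Finally, 1−e^{−κ(1−ε)} ≥ (1−ε)(1−e^{−κ}) by concavity. ∎

## 5. Proof of Theorem 2

### Part (a)

**Lemma 6.** Consider a round in which each player's weight rises from p to q=p+δ at her first turn. Suppose she stays only if w_i≤(1+δ)d_i, and switches, to a best response, only if w_i≥(1+δ)d_i. Then

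$$G_{\rm end}\le\frac{1+\delta}{1+2\delta}\,G_{\rm start}.$$

*Proof.* Let y be the coordinatewise maximum of the current vectors seen so far, taken at the start of the round and after each completed turn. For a turn of player i, let g be the increase in V and h the increase in F(y). Write d=d_i and w=w_i, evaluated just before the turn, and put λ=2+1/δ.

Only the coordinate of her chosen strategy can grow in y. Using (3) and (4), there are four cases.

1. *First turn, she stays.* Then g=δd and h≤δd. So h+w ≤ (1+2δ)d = λg.
2. *First turn, she switches.* Then h≤qw and g = qw−pd ≥ w(q−p/(1+δ)) = wδ(1+q)/(1+δ). So h+w ≤ (1+q)w ≤ λg.
3. *Later turn, she switches.* Then h≤qw and g = q(w−d) ≥ qwδ/(1+δ). So h≤λg.
4. *Later turn, she stays.* Then g=h=0.

Apply (2) to the final y. By (4), ∂_{i,o_i}F(y) is at most the value of w_i at player i's first turn. Therefore

$$\mathrm{OPT}\le V_{\rm start}+\sum_{\text{turns}}h+\sum_{\text{first turns}}w\le V_{\rm start}+\lambda\,(V_{\rm end}-V_{\rm start}).$$

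This rearranges to G_end ≤ (1−1/λ)G_start. ∎

Taking δ=1/K in each of K rounds gives G ≤ ((K+1)/(K+2))^K·OPT. Put θ=3/(2K+3). Using ln(1+z) ≥ 2z/(2+z) and then convexity,

$$\Big(\frac{K+1}{K+2}\Big)^K\le e^{-1+\theta}\le \frac1e+\theta\Big(1-\frac1e\Big)\le\frac1e+\frac1{K+1}.$$

For the two-round variant, use an opening round at level 2/3 and then Lemma 6 with δ=1/3. The gap is at most (3/5)(4/5)OPT=(12/25)OPT. ∎

The threshold can be built into the rule by dividing a switcher's pay by 1+δ until her next turn. Ordinary best responses then satisfy the hypothesis of Lemma 6.

### Part (b)

Party j keeps a number x_{ij}, initially 0, for each player i. Note that ∂_{ij}F(x) depends only on v_j and on party j's own numbers. Define δ by (1−δ)^K=(1−1/m)^m.

**Rounds 1 to K.** At player i's turn, each party j offers her δ(1−x_{ij})∂_{ij}F(x). She takes the best offer, and the chosen party raises x_{ij} by δ(1−x_{ij}). Thus F(x) rises by exactly her payment.

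Let x and x′ be the vectors at the start and end of a round. Entries only grow, so player i is paid at least δ(1−x′_{i,o_i})∂_{i,o_i}F(x′). By (2),

$$F(x')-F(x)\ge\delta\,(\mathrm{OPT}-F(x')).$$

After K rounds, therefore, OPT−F(x) ≤ (1+δ)^{−K}OPT. Since Kδ ≤ −m ln(1−1/m) ≤ ln 4,

$$(1+\delta)^{-K}-(1-\delta)^K=\frac{1-(1-\delta^2)^K}{(1+\delta)^K}\le\frac{K\delta^2}{1+K\delta}\le\frac1K .$$

So F(x) ≥ (1−(1−1/m)^m−1/K)OPT.

If player i chose party j in k_j rounds, then Σ_j k_j=K, and concavity gives

$$\sum_jx_{ij}=\sum_j\big(1-(1-\delta)^{k_j}\big)\le m\big(1-(1-\delta)^{K/m}\big)=1 .$$

**Round K+1.** Party j offers ∂_{ij}F(x). Player i takes the best offer, and her row (x_{ij})_j is replaced by the corresponding unit vector.

Because f is a sum over parties, F is affine in this row, with the offers as nonnegative coefficients. The row summed to at most 1, so F does not decrease. At the end of the round, x is the indicator vector of the state and F(x)=tp.

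**Feasibility.** Let Q_j be the set of players choosing party j in a given round. In rounds 1 to K, the party pays the increase in its expected profit caused by raising the coordinates of Q_j. By submodularity this is at most v_j(Q_j).

In the last round, each player receives at most her marginal contribution to those who chose j earlier in that round. These contributions sum to v_j(Q_j). ∎

## 6. Proof of Theorem 3

Scale so that OPT=1; the case OPT=0 is trivial. Write V_p(S) and μ_i^p for the quantities of Section 3 at common weight p. Strategy s pays player i the amount ∫ω(p)μ_i^p(s)dp. By (3),

$$\Phi(S)=\int_0^1\omega(p)\,V_p(S)\,\frac{dp}{p}$$

is an exact potential. It is finite because V_p is a polynomial in p vanishing at 0. The payoffs sum to ∫ωV_p′dp ≤ tp(S) ≤ 1, where V_p′ is the derivative in p.

Let Δ=Δ(S) be the sum of all players' best-response gains. Each step raises Φ by at least Δ/n. Considering deviations to the strategies o_i, (2) and (4) give

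$$\Delta\ge\int_0^1\omega(p)\,(1-V_p-V_p')\,dp .$$

For ω=e^{p−1} the right side equals 1−1/e−tp(S), which is the inequality of [5]. For ω=1 it is at least 1−2tp(S). So every state counted in the theorem has Δ>ε.

Let S* maximize Φ and put γ=Φ(S*)−Φ(S). The key estimate is

$$\gamma\le 2+\ln(1+\Delta).\tag{9}$$

To prove it, let L(S)=∫_0^1 V_p(S)dp/p. Since 0≤ω(p)−ω(0)≤p, we have 0≤Φ−ω(0)L≤1. Hence

$$\gamma\le1+\omega(0)\,(L(S^*)-L(S)).$$

Put g(p)=Σ_i μ_i^p(s_i^*), evaluated at S. Considering deviations to the strategies s_i^* gives ω(0)∫g ≤ ∫ωg ≤ Δ+1. For any λ≥1, (1) and (4) give

$$V_{p/\lambda}(S^*)\le V_p(S)+(p/\lambda)\,g(p).$$

Divide by p and integrate over (0,1]. The left side becomes ∫_0^{1/λ}V_q(S*)dq/q, which is at least L(S*)−ln λ. Therefore γ ≤ 1+ln λ+(Δ+1)/λ. Taking λ=1+Δ proves (9).

While γ≥3, (9) gives Δ ≥ e^{γ−2}−1 ≥ e^{γ−3}. Each step then raises e^{3−γ} by at least e^{3−γ}Δ/n ≥ 1/n. So at most n states have γ≥3.

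Once γ<3, each state with Δ>ε is followed by a step that lowers γ by more than ε/n. Since γ≥0, there are at most 3n/ε such states. ∎

## 7. Proof of Theorem 4

We build a supermodular cost C and set v(Q)=W|Q|−C(Q). Large penalties confine the players to a Gray code path. Smaller costs make every forward move along that path profitable, despite the loss of seniority.

### The path

Let n=2r+2 and call the parties 0 and 1. There are two *anchors* z_0 and z_1. For each bit k=1,…,r there are two *literals* (k,0) and (k,1).

A word g∈{0,1}^r is encoded by placing z_a in party a, (k,g_k) in party 1, and (k,1−g_k) in party 0.

Allow bit 1 to flip always. Allow bit k≥2 to flip exactly when g_{k−1}=1 and g_j=0 for all j<k−1. The resulting graph on words is the reflected Gray code, a Hamiltonian path starting at 0^r. Its t-th edge flips bit k, where 2^{k−1} is the largest power of 2 dividing t.

Define the *hard sets* to be

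- {z_0,(k,0),(k,1)}, for each k;
- {z_1,(k,0),(k,1),(j,b)}, for each j<k, where b=0 if j=k−1 and b=1 otherwise.

Call a partition *legal* if z_a is in party a and neither party contains a hard set.

In a legal partition, party 1 holds at least one literal of every bit. If it holds both literals of bit k, then it holds exactly one literal of each lower bit, with the values that allow k to flip. In particular, at most one bit is doubled.

So the legal partitions are the encoded words, together with one intermediate partition for each Gray code edge. Under single-player moves they form a path with 2(2^r−1)=2^{n/2}−2 edges. A flip consists of one literal entering party 1 and the other then leaving it.

### The small costs

Fix a bit k and put R=2^{r−k}. Along the Gray code, the suffix (g_{k+1},…,g_r) runs through distinct words h_0,…,h_{R−1}, with consecutive words differing in one bit. Bit k flips exactly once while the suffix equals h_s.

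For 0≤s≤R let E_s={h_{s−1},h_s}, omitting undefined words. These are the suffixes that occur while bit k has been flipped exactly s times. We use the following fact repeatedly:

(∗) Sets E_s with distinct indices of the same parity are disjoint.

Let ℓ be a literal of bit k, and let a be its party after s of its own moves along the path. The value of a alternates with s. Define the *soft set*

T(ℓ,s) = {ℓ, z_a} ∪ {literals of bits above k that lie in party a under every word of E_s},

and give it weight R−s. It contains at most one literal of each bit.

Let c(Q) be the total weight of the soft sets contained in Q. Let D(Q) be the number of bits with both literals in Q. We claim that

$$c(Q)<2^{D(Q)+r+2}.\tag{10}$$

Enlarge Q, without changing D(Q), so that it contains a literal of every bit. Fix ℓ and a. At most 2^{D(Q)} suffix words have all their party-a literals in Q. If T(ℓ,s)⊆Q has anchor z_a, then E_s contains one of these words. By (∗), there are at most 2^{D(Q)} such indices s. Summing over ℓ and a gives c(Q) ≤ 2^{D(Q)}·4Σ_k 2^{r−k}, which proves (10).

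### The profit function

Let H=2^{r+5}, let η(Q) be the number of hard sets contained in Q, and let φ(Q)=max{D(Q)−1,0}. Define

$$C(Q)=\min\{c(Q),H\}+H\eta(Q)+H\varphi(Q)\,|Q|^2 .$$

Then C is monotone and C(∅)=0.

*C is supermodular.* The functions c, η and D are nonnegative combinations of indicators [T⊆Q], so they are monotone and supermodular. So is φ, being a convex nondecreasing function of D.

Consider second differences on the four sets Q, Q+i, Q+j, Q+i+j. Write φ=φ(Q)+ψ on these sets. Then ψ≥0, ψ(Q)=0 and ψ(Q+i+j) ≥ ψ(Q+i)+ψ(Q+j). It follows that ψ(·)|·|² has a nonnegative second difference. Hence the third term of C has second difference at least 2Hφ(Q).

- If D(Q)≤1, all four sets have D≤3. By (10) the first term of C equals c on them, so every term has a nonnegative second difference.
- If D(Q)≥2, the first term has second difference at least −H, and the third at least 2H.

*Size of the marginals.* Adding one player raises the three terms of C by at most H, Hr(r+1)/2 and 2n²H, respectively. The total is less than W=3n²H=48n²2^{n/2}.

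Thus v(Q)=W|Q|−C(Q) is submodular, with integer marginals in [1,W]. Both parties use this v. A player's payoff is W minus her *cost*, meaning her marginal contribution under C to her predecessors. On subsets of a party in a legal partition, C=c.

### Only forward moves can improve

Start from the word 0^r. In each party the anchor is most senior, followed by the literals in decreasing order of bit.

The anchors earn W and so never move. Becoming unaffiliated, which [1] allows, pays 0 and is never improving. Rejoining one's own party at the back is never improving either, by submodularity.

An improving move strictly raises tp: the new party gains the mover's new payoff, and the old party loses at most her old payoff. So C(Q_0)+C(Q_1) strictly decreases. By (10) this sum starts below H, whereas it is at least H if a party contains a hard set.

Every improving sequence therefore visits distinct legal partitions. Since it starts at an end of the path, it can only move forward.

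### Every forward move improves

Suppose the dynamic has followed the path so far. Let the next move take literal ℓ, of bit k, to party b, and suppose ℓ has moved s times before. The suffix above bit k is then h_s.

*Her current cost is at least R−s.* It suffices to show that all other members of T(ℓ,s) precede her. For s=0 this holds by the initial order. For s≥1, they were in her party when she entered it, under suffix h_{s−1}. Since then only one higher bit has flipped, and T(ℓ,s) contains neither of its literals. So none of them has moved.

*Her new cost is R−s−1.* The next partition is legal, so her new cost is the total weight of the soft sets T with ℓ∈T⊆Q_b+ℓ. Any such T has anchor z_b. There are two possibilities.

1. T=T(ℓ,t). The anchor forces t≡s+1 (mod 2). Given this, containment holds exactly when h_s∈E_t. By (∗) this means t=s+1, and that set has weight R−s−1.

2. T=T(ℓ′,t) for a literal ℓ′ of a lower bit k′. We show that this is impossible. Let ℓ′ have moved s′ times, and write E′ for the suffix sets of bit k′. Since ℓ′∈Q_b, we have t≡s′ (mod 2).

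   The current flip of bit k takes the suffix above k′ from one word of E′_{s′} to the other. Under one of these two words, ℓ lies in party b. So do all other literals of T above bit k′, because they belong to bits other than k and lie in Q_b. That word is therefore in E′_t, and (∗) gives t=s′. But T(ℓ′,s′) contains no literal of bit k, contradicting ℓ∈T.

Her payoff thus rises by at least 1, from a value below W. So the move is (1/W)-improving.

At each step the forward move is the only improving move. The dynamic therefore reaches an equilibrium only at the end of the path, after 2^{n/2}−2 moves. ∎
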